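\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,mathptmx,microtype}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Gr}{Gr}
\newcommand\CC{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\br{{\mathbf r}}
\newcommand\bx{{\mathbf x}}
\newcommand\by{{\mathbf y}}
\newcommand\Tits{\textup{Tits}}

\title[Euler characteristics and Tits spaces]{Euler characteristics and Tits spaces\\[8pt] \normalsize A short proof via the matroid strata of quiver Grassmannians}
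\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 In this paper, we give a short proof of the theorem of Jarra, Lorscheid and Vital that identifies the Euler characteristics of certain complex quiver Grassmannians with their numbers of closed points over the Krasner hyperfield. We attach one grading to each quiver matroid that does not stem from an $\Fun$-subrepresentation. This grading shows both that the matroid is not closed and that its realization space has Euler characteristic zero. For trees and primitive cycles, the grading exists by a count of linear equations.
\end{abstract}

\maketitle

\begin{small} \tableofcontents \end{small}

\section*{Introduction}

This text concerns a link between quiver representations, matroids and $\Fun$-geometry that was found by Jarra, Lorscheid and Vital in \cite{JLV}. Our aim is to read it off directly from the Pl\"ucker relations.

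\subsection*{Euler characteristics and Tits spaces}
An $\Fun$-representation $\Lambda$ of a quiver $Q$ and a rank vector $\br$ determine a quiver Grassmannian $\Gr_\br(\Lambda)$. Its complex points form the variety $\Gr_{\br^\ast}(\Lambda_\CC)$ of subrepresentations of codimension $\br$ in the complex representation $\Lambda_\CC$. Its points over the Krasner hyperfield $\K$ are quiver matroids. They form a finite topological space, whose set of closed points is the \emph{Tits space} $\Gr_\br(\Lambda)^\Tits$. See Section \ref{sec: background} and Definition \ref{df: nice} for the terminology.

\begin{thmA}[Jarra--Lorscheid--Vital]\label{thmA}
 Let $\Lambda$ be an $\Fun$-representation of a finite quiver $Q$, with coefficient quiver $\Gamma$. Suppose that we are in one of the following cases:
 \begin{enumerate}
  \item $\Lambda$ has a nice sequence of gradings that distinguishes elements;
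  \item $\Gamma$ is a forest or a primitive cycle;
  \item $Q$ is of simply laced (extended) Dynkin type and $\Lambda_\CC$ is indecomposable.
 \end{enumerate}
 Then for every rank vector $\br$,
 \[
  \chi\big(\Gr_\br(\Lambda)(\CC)\big) \ = \ \#\,\Gr_\br(\Lambda)^\Tits,
 \]
 and this is the number of subrepresentations of $\Lambda$ with dimension vector $\br^\ast$.
\end{thmA}

This contains \cite[Thm.\ H]{JLV}, as well as its versions for nice sequences and for primitive cycles in \cite[Sections 7.4 and 7.5]{JLV}. We derive it from a statement about each single quiver matroid $M$ and its \emph{realization space} $R(M)$, which is the fibre over $M$ of the natural map $\Gr_\br(\Lambda)(\CC)\to\Gr_\br(\Lambda)(\K)$.

\begin{thmA}[local form]\label{thmB}
 In each case of Theorem \ref{thmA}, every $M\in\Gr_\br(\Lambda)(\K)$ satisfies
 \[
  \chi\big(R(M)\big) \ = \ \begin{cases} 1 & \text{if $M$ is closed,} \\ 0 & \text{otherwise.} \end{cases}
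 \]
\end{thmA}

\subsection*{Relation to earlier work}
Cerulli Irelli (\cite{CI}) computes Euler characteristics of quiver Grassmannians from torus actions that are defined by gradings. Haupt (\cite{Haupt}) extends the method to locally closed subsets and applies it repeatedly, along a chain of fixed loci; see \cite{Riordan} for a recent algebraic account. Jun and Sistko (\cite{JS}) develop a theory of universal gradings, from which they obtain the required sequences of gradings for trees and primitive cycles.

The proof in \cite{JLV} takes both the existence of these sequences and the value of the Euler characteristic from \cite{JS}. It then determines the Tits space by a second iteration, which forms successive initial matroids. This step draws on the moduli property of $\Gr_\br(\Lambda)$, on cryptomorphisms for matroid morphisms and on their comparison with strong maps.

Our proof uses none of these results and needs no iteration, because we let the grading depend on the matroid. Apart from linear algebra and elementary graph theory, we assume only the standard properties of $\chi$ listed in Section \ref{subsec: euler}.

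Several ingredients are borrowed. The stratification by matroids is due to Gelfand, Goresky, MacPherson and Serganova (\cite{GGMS}). Condition \ref{S1} below is the relative niceness of \cite{Haupt} and \cite{JS}, stated for an equivalence relation, and the idea of factoring $\Gamma\to Q$ through a finer quiver stems from the same papers. The passage to bases of minimal degree is the initial matroid of Dress and Wenzel (\cite{DW}), which serves the same purpose in \cite{JLV}.

\subsection*{Sketch of proof}
The connected components of a quiver matroid $M$ partition the vertices of $\Gamma$. If all components are singletons, then $M$ is closed and $R(M)$ is a point. Otherwise we look for a grading that is not constant on some component and for which the \emph{nonzero} terms of each Pl\"ucker relation of $M$ have equal degrees. Given such a grading, the bases of minimal degree form a proper specialization of $M$, and $\CC^\times$ acts on $R(M)$ without fixed points (Section \ref{sec: strata}).

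If $\Gamma$ is a tree, then identifying the vertices in each component creates a cycle. This leaves more degrees of freedom for the grading than there are components, so the grading exists (Section \ref{sec: splitting}).

\section{Background}
\label{sec: background}

\subsection{Quiver representations over \texorpdfstring{$\Fun$}{F1}}
Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. An \emph{$\Fun$-representation} $\Lambda$ of $Q$ consists of finite pointed sets $\Lambda_v=E_v\sqcup\{0\}$ for $v\in Q_0$ and of pointed maps $\Lambda_\alpha:\Lambda_u\to\Lambda_v$ for the arrows $\alpha:u\to v$, under which each nonzero element has at most one preimage. We write $\alpha a=\Lambda_\alpha(a)$ and $E=\bigsqcup E_v$.

A \emph{subrepresentation} is a family of pointed subsets $\Omega_v\subseteq\Lambda_v$ that is stable under all $\Lambda_\alpha$. Its dimension vector is $(\#\Omega_v-1)_v$. Extending the $\Lambda_\alpha$ linearly to the spaces $\CC^{E_v}$ yields the complex representation $\Lambda_\CC$.

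The \emph{coefficient quiver} $\Gamma$ has vertex set $E$ and an arrow $(\alpha,a):a\to\alpha a$ whenever $\alpha a\neq0$. The projection $\Gamma\to Q$ is a \emph{winding}: distinct arrows with a common source, or with a common target, have distinct images.

Terms from graph theory refer to underlying undirected graphs, where loops and double edges count as cycles. A walk is \emph{reduced} if no step reverses the previous one. A winding sends reduced walks to reduced walks (cf.\ \cite{Stallings}), and it sends each vertex to a vertex of at least the same valency. A graph is a forest if and only if it has no closed reduced walk of positive length.

We call $\Gamma$ a \emph{primitive cycle} if it is a cycle and has no nontrivial automorphism over $Q$. This includes the primitive cycles of \cite{JLV}, which are the cycles with $\#E_v\leq1$ for all $v$.

\subsection{Points of the quiver Grassmannian}
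Fix a rank vector $\br=(r_v)$ and put $\br^\ast=(\#E_v-r_v)$ and $X=\Gr_\br(\Lambda)$. We assume that $0\leq r_v\leq\#E_v$, since $X$ is empty otherwise. We only need the points of $X$ over $\CC$ and over $\K=\{0,1\}$, where $-1=1$. A formal sum over $\CC$ is \emph{null} if it adds up to $0$. A formal sum over $\K$ is \emph{null} unless exactly one of its terms is nonzero.

By a \emph{structure map} $f:\Lambda_u\to\Lambda_v$, we mean one of the maps $\Lambda_\alpha$ or the identity of some $\Lambda_v$. The defining equations of $X$ in \cite[Section 6.3]{JLV} read as follows.

\begin{df}
 Let $F$ be $\CC$ or $\K$. A point of $X(F)$ is a family $\mu=(\mu_v)$ of nonzero alternating functions $\mu_v:E_v^{r_v}\to F$, each taken up to a nonzero scalar, such that
 \begin{equation}\label{P}\tag{P}
  \sum_{k=0}^{r_u} \ (-1)^k\cdot\mu_u(\by_{\widehat k})\cdot\mu_v\big(f(y_k),\bx\big)
 \end{equation}
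 is null for all structure maps $f:\Lambda_u\to\Lambda_v$ with $r_v\geq1$, all $\by=(y_0,\dotsc,y_{r_u})\in E_u^{r_u+1}$ and all $\bx\in E_v^{r_v-1}$. Here $\by_{\widehat k}$ is $\by$ without $y_k$, and $\mu_v(0,\bx)=0$.
\end{df}

Alternating functions vanish on tuples with a repeated entry, and \eqref{P} is automatically null if $\by$ is such a tuple. Thus we always take the entries of $\by$ to be distinct.

\subsubsection*{Complex points}
For $F=\CC$, the identity maps give the classical Pl\"ucker relations. They say that $\mu_v$ lists the maximal minors of a surjection $\CC^{E_v}\to\CC^{r_v}$, whose kernel we call $V_v$. By Cramer's rule, $V_u$ is spanned by the vectors $\sum(-1)^k\mu_u(\by_{\widehat k})\,y_k$, and $V_v$ is cut out by the linear forms $\mu_v(-,\bx)$. So the relations for $\alpha:u\to v$ say that $\alpha$ maps $V_u$ into $V_v$, and $X(\CC)=\Gr_{\br^\ast}(\Lambda_\CC)$; cf.\ \cite{LW}.

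\subsubsection*{Quiver matroids}
A point $M=(M_v)$ of $X(\K)$ is determined by the \emph{bases} of the $M_v$, which are the underlying sets of the tuples on which $M_v$ is nonzero. The topology of $X(\K)$ is such that $M'$ lies in the closure of $M$ if and only if every basis of $M'_v$ is a basis of $M_v$, for all $v$. We call $M$ a \emph{coordinate point} if each $M_v$ has only one basis. Coordinate points are evidently closed.

Replacing all nonzero complex values by $1$ defines a map $X(\CC)\to X(\K)$. Its fibres $R(M)$ are given by the vanishing and nonvanishing of coordinates. Hence they partition $X(\CC)$ into finitely many locally closed subvarieties, some of which may be empty.

\subsection{Euler characteristics}
\label{subsec: euler}
The topological Euler characteristic of complex quasi-projective varieties is additive for finite partitions into locally closed subvarieties; see \cite[Section 4.5]{Fulton} and the notes to that section. It is multiplicative for products, and it is multiplied by $d$ when passing to an unramified covering with $d$ sheets. Finally, $\chi(\CC^\times)=0$.

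\section{Matroid strata}
\label{sec: strata}

In this section, $\Lambda$ is an arbitrary $\Fun$-representation of $Q$.

\subsection{The partition of a quiver matroid}

\begin{df}
 A \emph{partition of $\Lambda$} is an equivalence relation $\sim$ on $E$ such that each class lies in some $E_v$. It is \emph{trivial} if all classes are singletons. A \emph{grading} is a map $\partial:E\to\Z$. It \emph{splits} $\sim$ if
 \begin{enumerate}[label=(S\arabic*)]
  \item\label{S1} $\partial(\alpha a)-\partial(a)=\partial(\alpha b)-\partial(b)$ for all arrows $(\alpha,a)$ and $(\alpha,b)$ of $\Gamma$ with $a\sim b$ and $\alpha a\sim\alpha b$;
  \item\label{S2} there is a class on which $\partial$ is not constant.
 \end{enumerate}
\end{df}

Let $M\in X(\K)$. Two distinct elements $a,b\in E_v$ form an \emph{exchange pair} if $M_v(a,\bx)=M_v(b,\bx)=1$ for some $\bx$. The exchange pairs generate a partition $\sim_M$ of $\Lambda$. (Its classes are the connected components of the matroids $M_v$, but we do not need this fact.) The following is immediate from the shape of \eqref{P}:
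\begin{equation}\label{star}\tag{$\ast$}
 \parbox{0.82\textwidth}{If two terms of a sum \eqref{P} for $M$, with indices $k\neq l$, are nonzero, then $(y_k,y_l)$ and $\big(f(y_k),f(y_l)\big)$ are exchange pairs.}
\end{equation}

\begin{lemma}\label{lemma: coordinate}
 The coordinate points of $X(\K)$ correspond bijectively to the subrepresentations of $\Lambda$ with dimension vector $\br^\ast$. If $M$ is a coordinate point, then $R(M)$ is a single point. If it is not, then $\sim_M$ is nontrivial.
\end{lemma}

\begin{proof}
 Choose an $r_v$-subset $B_v\subseteq E_v$ for each $v$. Over $F=\CC$ as over $F=\K$, there is, up to a scalar, a unique nonzero alternating function $\mu_v$ that is supported on the orderings of $B_v$. Each sum \eqref{P} for $\mu=(\mu_v)$ has at most one nonzero term, since the tuples $\by_{\widehat k}$ have distinct underlying sets. Thus $\mu\in X(F)$ if and only if all terms vanish, that is, if no structure map sends an element of $E_u-B_u$ into $B_v$. This condition is independent of $F$ and says that $(\Lambda_v-B_v)_v$ is a subrepresentation. The first two claims follow.

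 Suppose that $M_v$ has two bases $B\neq B'$, and pick $a\in B'-B$. Let $f$ be the identity of $\Lambda_v$, and let $\by$ and $\bx$ be orderings of $B\cup\{a\}$ and $B'-\{a\}$. The term of \eqref{P} with $y_k=a$ is nonzero. So a second term is nonzero, and \eqref{star} provides an exchange pair.
\end{proof}

\subsection{The effect of a splitting}

\begin{prop}\label{prop: key}
 Let $M\in X(\K)$. If some grading $\partial$ splits $\sim_M$, then $M$ is not closed and $\chi\big(R(M)\big)=0$.
\end{prop}

\begin{proof}
 Extend $\partial$ to tuples and subsets by summation. We give the $k$-th term of \eqref{P}, if it is nonzero for $M$, the \emph{degree}
 \[
  \partial(\by_{\widehat k})+\partial\big(f(y_k),\bx\big) \ = \ \partial(\by)+\partial(\bx)+\partial\big(f(y_k)\big)-\partial(y_k).
 \]
 Then \emph{all nonzero terms of a given sum \eqref{P} have the same degree}. This is clear if $f$ is an identity, and it follows from \eqref{star} and \ref{S1} if $f=\Lambda_\alpha$. By \ref{S2}, there is an exchange pair $(a,b)$ with $d=\partial(a)-\partial(b)>0$, say $M_w(a,\bx_0)=M_w(b,\bx_0)=1$.

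 Let $m_v$ be the minimum of $\partial$ on the bases of $M_v$, and let $M'_v$ retain only the bases that attain this minimum. A nonzero term of \eqref{P} for $M$ stays nonzero for $M'$ if and only if its degree is $m_u+m_v$. So each sum keeps all of its nonzero terms or none of them, and $M'\in X(\K)$. The point $M'$ lies in the closure of $M$, and $M'\neq M$ since $M'_w(a,\bx_0)=0$. Thus $M$ is not closed.

 For $t\in\CC^\times$ and $\mu\in R(M)$, put $(t.\mu)_v(\mathbf z)=t^{\partial(\mathbf z)}\mu_v(\mathbf z)$. This multiplies each sum \eqref{P} by a power of $t$, and therefore defines an action of $\CC^\times$ on $R(M)$. The function
 \[
  g: \ R(M) \ \longrightarrow \ \CC^\times, \qquad g(\mu) \ = \ \mu_w(a,\bx_0)\,/\,\mu_w(b,\bx_0),
 \]
 satisfies $g(t.\mu)=t^dg(\mu)$. The variety $\{(t,\mu)\in\CC^\times\times R(M)\mid g(\mu)=t^d\}$ is an unramified covering of $R(M)$ with $d$ sheets, and $(t,\mu)\mapsto(t,t^{-1}.\mu)$ identifies it with $\CC^\times\times g^{-1}(1)$. Hence $d\cdot\chi\big(R(M)\big)=0$.
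\end{proof}

\begin{rem}
 The covering argument replaces the fixed point theorem of Bia\l ynicki-Birula (\cite{BB}), which would give the same conclusion.
\end{rem}

\section{Existence of splittings}
\label{sec: splitting}

It remains to show that every nontrivial partition of $\Lambda$ can be split in the cases of Theorem \ref{thmA}. This is a question about $\Gamma\to Q$ alone.

\subsection{Nice sequences}

\begin{df}[\cite{JS}]\label{df: nice}
 A sequence $(\partial_i)_{i\geq0}$ of gradings is \emph{nice} if
 \[
  \partial_i(\alpha a)-\partial_i(a) \ = \ \partial_i(\alpha b)-\partial_i(b)
 \]
 for all $i\geq0$ and all arrows $(\alpha,a)$ and $(\alpha,b)$ of $\Gamma$ such that $\partial_j(a)=\partial_j(b)$ and $\partial_j(\alpha a)=\partial_j(\alpha b)$ for every $j<i$. It \emph{distinguishes elements} if any two distinct elements of $E$ have different values under some $\partial_i$.
\end{df}

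\begin{lemma}\label{lemma: nice}
 If a nice sequence distinguishes elements, then every nontrivial partition of $\Lambda$ is split by one of its members.
\end{lemma}

\begin{proof}
 Take the first $\partial_i$ that satisfies \ref{S2}. Its predecessors are constant on all classes, so it satisfies \ref{S1}.
\end{proof}

\subsection{Forests and cycles}
For a finite quiver $\Delta$ with Betti numbers $b_0$ and $b_1$, we write
\[
 e(\Delta) \ = \ \#\Delta_0-\#\Delta_1 \ = \ b_0(\Delta)-b_1(\Delta).
\]

\begin{prop}\label{prop: forest}
 If $\Gamma$ is a forest or a primitive cycle, then every nontrivial partition $\sim$ of $\Lambda$ is split by some grading.
\end{prop}

\begin{proof}
 Let $\Delta$ be the quiver whose vertices are the classes $[a]$ and whose arrows are the triples $(\alpha,[a],[\alpha a]):[a]\to[\alpha a]$ with $\alpha a\neq0$. The map $\pi:\Gamma\to\Delta$ is surjective on vertices and arrows. It is a winding, since $\Gamma\to Q$ factors through it. We claim that $e(\Delta)<e(\Gamma)$.

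 Let $\Gamma$ be a forest, so that $e(\Gamma)=b_0(\Gamma)\geq b_0(\Delta)$. Pick distinct elements $a\sim b$. If they lie in different components of $\Gamma$, then $b_0(\Delta)<b_0(\Gamma)$. If not, then $\pi$ maps the path between them to a closed reduced walk, and $b_1(\Delta)>0$. The claim follows in both cases.

 Let $\Gamma$ be a primitive cycle, so that $e(\Gamma)=0$. Then $\Delta$ is connected and all of its valencies are at least $2$. So $e(\Delta)<0$ unless $\Delta$ is a cycle. In that case, $\pi$ would be a covering of circles with more than one sheet, and a nontrivial deck transformation would contradict primitivity. This proves the claim.

 Now consider the pairs $(\partial,c)\in\Z^{\Gamma_0}\times\Z^{\Delta_1}$ that solve the $\#\Gamma_1$ linear equations
 \[
  \partial(\alpha a)-\partial(a) \ = \ c\big(\pi(\alpha,a)\big).
 \]
 In every solution, $\partial$ satisfies \ref{S1} and determines $c$. Thus the gradings that satisfy \ref{S1} form a group of rank at least
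 \[
  \#\Gamma_0+\#\Delta_1-\#\Gamma_1 \ = \ \#\Delta_0+e(\Gamma)-e(\Delta) \ > \ \#\Delta_0.
 \]
 The gradings that are constant on all classes form a group of rank $\#\Delta_0$. So some grading satisfies both \ref{S1} and \ref{S2}.
\end{proof}

A quiver of simply laced (extended) Dynkin type is a tree or a cycle. Therefore the next lemma reduces case (3) of Theorem \ref{thmA} to case (2).

\begin{lemma}\label{lemma: dynkin}
 If $Q$ is a tree or a cycle and $\Lambda_\CC$ is indecomposable, then $\Gamma$ is a tree or a primitive cycle.
\end{lemma}

\begin{proof}
 The components of $\Gamma$ span direct summands of $\Lambda_\CC$, so $\Gamma$ is connected. If $Q$ is a tree, then so is $\Gamma$, since windings preserve closed reduced walks. If $Q$ is a cycle, then all valencies of $\Gamma$ are at most $2$, so $\Gamma$ is a path or a cycle. An automorphism of $\Gamma$ over $Q$ acts on $\Lambda_\CC$ as an automorphism of finite order, and $\Lambda_\CC$ is the direct sum of its eigenspaces. Hence it acts as a scalar. Since it permutes the basis $E$, it is the identity.
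\end{proof}

\subsection{The formula for the Euler characteristic}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
 Let $M\in X(\K)$. If $M$ is a coordinate point, then it is closed, and $\chi\big(R(M)\big)=1$ by Lemma \ref{lemma: coordinate}. Otherwise $\sim_M$ is nontrivial by the same lemma. It is split by some grading: use Lemma \ref{lemma: nice} in case (1), and Proposition \ref{prop: forest} and Lemma \ref{lemma: dynkin} in cases (2) and (3). By Proposition \ref{prop: key}, $M$ is not closed and $\chi\big(R(M)\big)=0$.

 This proves Theorem \ref{thmB}, and it identifies $X^\Tits$ with the set of coordinate points, and thus with the set of subrepresentations of dimension vector $\br^\ast$. By additivity,
 \[
  \chi\big(X(\CC)\big) \ = \ \sum_{M\in X(\K)}\chi\big(R(M)\big) \ = \ \#\,X^\Tits. \qedhere
 \]
\end{proof}

\begin{rem}
 Lemma \ref{lemma: nice} has a converse. Suppose that every nontrivial partition can be split. Let $\partial_0$ take a different constant value on each $E_v$. Let $\partial_i$ split the partition into the level sets of $(\partial_0,\dotsc,\partial_{i-1})$ if this partition is nontrivial, and put $\partial_i=0$ otherwise. This sequence is nice and distinguishes elements. So Proposition \ref{prop: forest} also reproves the existence of such sequences for trees and primitive cycles (\cite[Cor.\ 5.18, Thm.\ 5.20]{JS}).
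\end{rem}

\begin{ex}[A grading that depends on the matroid]
 Let $Q$ have one vertex and two loops $\alpha$ and $\beta$, and let $\Gamma$ be the path
 \[
  1 \ \xrightarrow{\ \alpha\ } \ 2 \ \xrightarrow{\ \beta\ } \ 3 \ \xleftarrow{\ \alpha\ } \ 4 \ \xleftarrow{\ \beta\ } \ 5.
 \]
 The rank $1$ matroid $M$ with bases $\{1\}$ and $\{5\}$ lies in $X(\K)$, and $R(M)\simeq\CC^\times$. The first member of any nice sequence has $\partial_0(1)=\partial_0(5)$, so it acts trivially on $R(M)$. But $\{1,5\}$ is the only class of $\sim_M$ that is not a singleton, and \ref{S1} imposes no condition. Thus the characteristic function of $\{1\}$ splits $\sim_M$.
\end{ex}

\begin{ex}[A cycle that is not primitive]
 Let $Q$ be a single loop that exchanges the two elements of $E=\{1,2\}$, and let $\br=(1)$. Then $X(\CC)$ consists of the two points $[1:\pm1]$, while $X(\K)$ consists of the single point $M=[1:1]$. So the formula fails. Accordingly, $\sim_M$ cannot be split, since \ref{S1} forces $\partial(1)=\partial(2)$.
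\end{ex}

\end{document}
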